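\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}

\title{The rate of convergence of chi-square statistics for contingency tables and other curved hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the Kolmogorov distance between a test statistic and its $\chi^2_d$ limit when the null hypothesis is a curved submanifold of the space of means, without assuming Cram\'er's condition. The bounds are applied to Pearson's statistic, the likelihood ratio statistic and all other power divergence statistics, in every hierarchical log-linear model under multinomial sampling. The distance is $O(n^{-1/2})$ for $d=1$, $O(n^{-3/4})$ for $d=2$ and $O(n^{-1})$ for all $d\geq3$. For $d\geq4$ the lattice contributes only $O(n^{-1-\eta})$, and so Bartlett's correction is valid although the data are discrete. The test of independence shows that these rates and both thresholds are best possible. For almost every null parameter the distance is $O(n^{-1})$ whatever the value of $d$, even in a $2\times2$ table.
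\end{abstract}

\section{Introduction}

This paper is concerned with the accuracy of the chi-square approximation in tests of independence, and of more general log-linear hypotheses, for contingency tables. Gaunt and Reinert \cite{gr16} showed by Stein's method that the evenness, or near evenness, of a chi-square statistic leads to an error of order $n^{-1}$ for smooth test functions. The size of a test, however, is governed by the Kolmogorov distance. In that metric discrete data produce a second error, which for a simple null hypothesis is the remainder in a lattice point problem. We show that estimating parameters can reduce this second error to the point where its order can be found. We first prove a general bound in which the curvature of the null hypothesis takes the place of any smoothness assumption on the data. We then use it to obtain the optimal rates for the class of all hierarchical log-linear models, and to determine how many degrees of freedom are needed for Bartlett's correction to work.

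\subsection{Chi-square statistics for contingency tables}

\subsubsection{Hierarchical log-linear models}

Suppose that $n$ independent individuals are classified by finitely many variables, each with at least two levels. Let $\cC$ be the set of cells, and let the table of counts $N=(N_c)_{c\in\cC}$ be multinomial with cell probabilities $p$. A \emph{hierarchical model} \cite{bfh} is specified by a family of sets of variables, called \emph{faces}, which contains all singletons and is closed under taking subsets. Let $V\subset\R^{\cC}$ be spanned by the functions that depend only on the variables in a single face. The null hypothesis and its degrees of freedom are
\[
\cM=\Big\{p:\ p_c>0,\ \sum_cp_c=1,\ \log p\in V\Big\},\qquad d=|\cC|-\dim V\geq1.
\]
The basic example is independence in an $I\times J$ table, where $p_{ij}=\alpha_iq_j$ and $d=(I-1)(J-1)$. Mutual independence, conditional independence and absence of three-way interaction are others.

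\subsubsection{The power divergence statistics}

Let $\hat p$ be the maximum likelihood estimate in $\cM$. The statistics of Cressie and Read \cite{cr84} are
\[
T_\lambda=\frac{2}{\lambda(\lambda+1)}\sum_{c\in\cC}N_c\bigg[\Big(\frac{N_c}{n\hat p_c}\Big)^\lambda-1\bigg],\qquad\lambda\in\R,
\]
defined by continuity at $\lambda=0,-1$. Thus $T_1$ is Pearson's statistic and $T_0$ is the likelihood ratio statistic. Tables with an empty cell have exponentially small probability, and the convention adopted for them does not matter. We write $G_d$ for the $\chi^2_d$ distribution function and
\[
\Delta_n(T)=\sup_x|\PP(T\leq x)-G_d(x)|.
\]

\subsubsection{Rates of convergence}

Most earlier work treats a simple null hypothesis on $d+1$ cells. For smooth test functions, explicit $O(n^{-1})$ bounds were obtained by \cite{gpr} for Pearson's statistic and by \cite{gr16,gaunt} for power divergence statistics; see \cite{gr23} for Friedman's statistic. In the Kolmogorov distance, Esseen \cite{esseen} and Yarnold \cite{yarnold} gave the rate $n^{-d/(d+1)}$ for Pearson's statistic, and \cite{uz} obtained the same rate for all $\lambda$ when $d\geq3$. The rate $n^{-1}$ for Pearson's statistic with $d\geq5$ is due to G\"otze and Ulyanov \cite{gu}. For general quadratic forms it was proved by Bentkus and G\"otze \cite{bg} for $d\geq9$ and by G\"otze and Zaitsev \cite{gz} for $d\geq5$, and the last threshold cannot be lowered. For $d=2$ the optimal rate is conjectured to be $n^{-3/4+o(1)}$, and a proof would solve the Gauss circle problem (see \cite{gz}). Moreover, if $p$ is rational then $T_1$ takes its values in a progression of span of order $n^{-1}$. No continuous approximation then has error $o(n^{-1})$, however large $d$ is.

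For composite hypotheses, expansions are available under Cram\'er's condition \cite{cg}, and Bartlett's correction then removes the term of order $n^{-1}$ \cite{lawley,bnh}. Counts do not satisfy this condition. The corrections proposed for contingency tables by Williams \cite{williams} and by Taneichi and Sekiya \cite{ts} rest on moments or on the continuous part of the Edgeworth expansion. Frydenberg and Jensen \cite{fj} gave evidence that, for lattice data, Bartlett's correction need not bring the usual improvement. We are not aware of an earlier determination of the rate for the test of independence with $d\geq2$.

Our results for hierarchical models are as follows.
\begin{center}
\begin{tabular}{l|cccc}
 & $d=1$ & $d=2$ & $d=3$ & $d\geq4$\\ \hline
$T_\lambda$, every $p\in\cM$ & $n^{-1/2}$ & $n^{-3/4}$ & $n^{-1}$ & $n^{-1}$\\
$T_\lambda$, almost every $p\in\cM$ & $n^{-1}$ & $n^{-1}$ & $n^{-1}$ & $n^{-1}$\\
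Bartlett corrected $T_0$, every $p\in\cM$ & $n^{-1/2}$ & $n^{-3/4}$ & $n^{-1}$ & $n^{-1-\eta}$
\end{tabular}
\end{center}
Here $\eta>0$ depends on the model. The upper bounds are proved in Theorems \ref{thm:main} and \ref{thm:bartlett}. By Theorem \ref{thm:lower}, every entry other than the last is attained by a two-way table. In particular, the exponent $3/4$, which for a simple hypothesis is out of reach, is the true exponent for a $2\times3$ table, and three degrees of freedom replace five as the threshold for the rate $n^{-1}$.

\subsection{Elements of the Fourier method for curved hypotheses}

The acceptance region of the test is a thin tube about $\cM$. We split the law of the data into low and high frequencies. The low frequencies give an Edgeworth expansion. Its term of order $n^{-1/2}$ vanishes by the approximate evenness that is exploited in \cite{gr16}.

For the high frequencies we use Esseen's observation \cite{esseen} that a high power of a characteristic function has little mass in each unit ball. It remains to bound the Fourier transform of the tube. A cross-section is convex and, as in Hlawka \cite{hlawka}, contributes $n^{-(d+1)/4}|\zeta|^{-(d+1)/2}$ at a frequency $\zeta\in\R^d$ normal to $\cM$. This is not summable, which is the difficulty in the classical lattice point problem. But if the tube bends, integration along it gives a further factor $\det(I+|S(\zeta)|)^{-1/2}$, where $S$ is the second fundamental form of $\cM$. This factor supplies the decay that we need, except in $2\times J$ tables, where a differencing argument of van der Corput type is also required.

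In statistical terms, the expected counts $n\hat p_c$ are random modulo one, so the lattice points are counted in an ellipsoid with a random centre. Kendall \cite{kendall} showed that a uniformly distributed centre gives the conjectured error in the circle problem in mean square. The smoothing effect of a quadratic term is also used for symmetric statistics in \cite{bgz}.

\subsection{Outline of the paper}

Section 2 treats smooth functions of sample means. After the preliminary lemmas of Section 2.1, we prove the general bound, Theorem \ref{thm:general}, in Section 2.2, and refine it for lattice distributions in Section 2.3. In Section 3 we compute the curvature of hierarchical models and prove the upper bounds, the validity of Bartlett's correction and the lower bounds, in that order. We close with a conjecture on larger tables.

\section{General bounds for curved hypotheses}

\subsection{Preliminary lemmas}

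Let $X,X_1,X_2,\ldots$ be i.i.d.\ vectors in $\R^m$ with moments of all orders, mean $\mu$ and non-singular covariance $\Sigma$. Let $\cM\ni\mu$ be a smooth submanifold of codimension $d\geq1$ and dimension $k=m-d\geq1$. Let $g$ be smooth near $\mu$, with $g=0$ and $\nabla g=0$ on $\cM$, and suppose that $\frac12Z^T\nabla^2g(\mu)Z\sim\chi^2_d$ for $Z\sim\mathrm{MVN}(0,\Sigma)$. We study
\[
T=ng(\bar X),
\]
defined arbitrarily when $\bar X$ is outside a neighbourhood of $\mu$. Put $\eps=n^{-1/2}$. We take $n$ to be large, and write $A\lesssim B$ for $A\leq CB$. Constants may depend on $X$, $g$ and the exponents $K,K',\kappa$ below, but not on $n$, $\rho$, $\theta$, $H$ or $L$.

After an affine change of variables, $\mu=0$, $\Sigma=I$, and $\cM$ is locally a graph $\{(f(v),v):v\in\R^k\}$ with $f(0)=0$ and $\nabla f(0)=0$. By Taylor's formula, $g(f(v)+t,v)=t^TA(t,v)t$ with $A$ smooth and symmetric, and the assumption on the limit gives $A(0,0)=I$. Inverting the map $(f(v)+t,v)\mapsto(A^{1/2}t,v)$, we obtain a chart
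\[
\Psi(y,v)=(\psi(y,v),v),\qquad g(\Psi(y,v))=|y|^2,\qquad\psi(0,v)=f(v),\qquad\Psi'(0)=I.
\]
Multiplying $\psi(y,v)-y$ by a cut-off function, we make $\Psi$ a diffeomorphism of $\R^m$ which is the identity outside a compact set and satisfies $\|\Psi'-I\|\leq1/10$. We redefine $f(v)$ as $\psi(0,v)$. Write
\[
z=(y,u)\in\R^d\times\R^k,\qquad\Psi_\eps(z)=\eps^{-1}\Psi(\eps z),\qquad W=\sqrt n\,\bar X,
\]
and let $Y(w)$ consist of the first $d$ coordinates of $\Psi_\eps^{-1}(w)$. The map $Y$ is $2$-Lipschitz. By Markov's inequality, $T=|Y(W)|^2$ outside an event whose probability is $O(\eps^K)$ for every $K$.

Let $\phi$ be the standard normal density on $\R^m$, and let $e_\eps=\phi\cdot(1+\eps P_1+\eps^2P_2)$ be the Edgeworth density of $W$. The polynomial $P_1$ is odd and $P_2$ is even. Taylor expansion in $\eps$ gives polynomials $Q_1,Q_2$ such that
\begin{equation}\label{eq:Q}
e_\eps(\Psi_\eps(z))\det\Psi'(\eps z)=\phi(z)\big(1+\eps Q_1(z)+\eps^2Q_2(z)\big)+O(\eps^3\ee^{-|z|^2/4}).
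\end{equation}
The left-hand side is invariant under $(\eps,z)\mapsto(-\eps,-z)$, so $Q_1$ is odd. Define
\[
a(x)=\int_{|y|^2\leq x}\phi(z)Q_2(z)\dd z,\qquad R_n=\sup_x\big|\PP(T\leq x)-G_d(x)-n^{-1}a(x)\big|.
\]
Then $a$ is bounded and $a(\infty)=0$, and $\Delta_n(T)=R_n+O(n^{-1})$.

Let $\chi$ be the characteristic function of $X$. For a positive integer $\kappa>m$, put
\[
\nu(\mathrm{d}\theta)=\eps^{-m}|\chi(\theta)|^{n/2}\dd\theta,\qquad F_\rho(\theta)=\int_{|Y(w)|\leq\rho}(1+|w|^2)^{-\kappa}\ee^{-i\theta\cdot w/\eps}\dd w.
\]

\begin{lemma}\label{lem:smooth}
The $\nu$-measure of any unit ball is $O(1)$. There is $c_0>0$ such that, for all $\kappa$ and $K'$ and all $\eps^{-1}\leq L\leq\eps^{-2}$,
\[
R_n\lesssim\frac\eps L+\sup_{0<\rho\leq\eps^{-1/2}}\int_{|\theta|\geq c_0}|F_\rho(\theta)|\Big(1+\frac{|\theta|}L\Big)^{-K'}\nu(\mathrm{d}\theta).
\]
\end{lemma}

\begin{proof}
The first statement goes back to Esseen. Choose a continuous $\Phi\geq0$, with $\Phi(0)>0$ and non-negative Fourier transform, which is supported in a ball where $|\chi(\theta)|\leq\ee^{-|\theta|^2/4}$. For $j=\lfloor n/4\rfloor$ the function $|\chi|^{2j}$ is a characteristic function. Hence, for every $\theta_0$,
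\[
\int|\chi(\theta)|^{2j}\Phi(\theta-\theta_0)\dd\theta\leq\int|\chi(\theta)|^{2j}\Phi(\theta)\dd\theta\lesssim\eps^m,
\]
and the statement follows.

Since $\E X=0$, we have $|\nabla\chi|=|\E X(\ee^{i\theta\cdot X}-\chi)|\lesssim(1-|\chi|^2)^{1/2}$. A derivative of order $j$ of $\xi\mapsto\chi(\eps\xi)^n$ is therefore
\begin{equation}\label{eq:der}
\lesssim\big(1+n(1-|\chi(\eps\xi)|^2)\big)^j|\chi(\eps\xi)|^{n-j}\lesssim|\chi(\eps\xi)|^{n/2}.
\end{equation}

Let $W'=W+(\eps/L)U$, where $U$ is independent of $W$ and has a smooth density supported in the unit ball. Let $\beta$ be smooth, equal to one for $|\theta|\leq c_0$ and zero for $|\theta|\geq2c_0$. Split the density of $W'$ as $p_0+p_1$ by multiplying its characteristic function by $\beta(\eps\xi)$ and $1-\beta(\eps\xi)$. If $c_0$ is small, then on $|\xi|\leq2c_0/\eps$ each derivative of $\chi(\eps\xi)^n$ differs from that of the Fourier transform of $e_\eps$ by $O(\eps^3\ee^{-|\xi|^2/8})$; see \cite[Section 9]{br}. As $\eps^3\leq\eps/L$, it follows that $|p_0(w)-e_\eps(w)|\lesssim(\eps/L)(1+|w|)^{-m-1}$. By (\ref{eq:Q}) and the oddness of $Q_1$,
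\[
\int_{|Y|\leq\rho}p_0=G_d(\rho^2)+\eps^2a(\rho^2)+O(\eps/L).
\]

The Fourier transform of $(1+|w|^2)^\kappa p_1(w)$ is obtained from that of $p_1$ by a differential operator with constant coefficients. By (\ref{eq:der}) it is
\[
\lesssim\one_{\{|\eps\xi|\geq c_0\}}|\chi(\eps\xi)|^{n/2}(1+|\eps\xi|/L)^{-K'}.
\]
Parseval's identity, with $\theta=\eps\xi$, now bounds $|\int_{|Y|\leq\rho}p_1|$ by a constant times the integral in the lemma.

Finally, $|Y(W')-Y(W)|\leq2\eps/L$, and $G_d(\rho^2)+\eps^2a(\rho^2)$ is Lipschitz in $\rho$. This proves the bound for $x\leq1/(4\eps)$. For larger $x$, the quantities $\PP(T>x)$, $1-G_d(x)$ and $a(x)$ are all $O(\eps^3)$.
\end{proof}

For $b\in\R^k$ and a symmetric $k\times k$ matrix $S$, let $|S|=(S^2)^{1/2}$ and
\[
\delta(b,S)=\min_{u\in\R^k}\big(|u|+|b+Su|\big).
\]

\begin{lemma}\label{lem:quad}
For every $K$ there is $j$ such that, uniformly in $b$ and $S$,
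\[
\bigg|\int_{\R^k}A(u)\ee^{-i(b\cdot u+u^TSu/2)}\dd u\bigg|\lesssim\|A\|_j\det(I+|S|)^{-1/2}(1+\delta(b,S))^{-K},
\]
where $\|A\|_j$ is the supremum of $(1+|u|)^j$ times the moduli of the derivatives of $A$ of order at most $j$.
\end{lemma}

\begin{proof}
After a rotation, $S$ is diagonal with entries $s_l$. If $|s_l|\leq1$, the integral over $u_l$ amounts to multiplying by $\ee^{-is_lu_l^2/2}$, taking the Fourier transform in $u_l$, and evaluating at $t_l=b_l$. If $|s_l|>1$, complete the square. Up to a factor of modulus $(2\pi/|s_l|)^{1/2}$, the integral then amounts to applying the Fourier multiplier $\ee^{i\xi_l^2/(2s_l)}$ and evaluating at $t_l=-b_l/s_l$. These operators are equicontinuous on the Schwartz space, so the integral is $\lesssim\|A\|_j\det(I+|S|)^{-1/2}(1+|t|)^{-K}$ for a suitable $j$. Taking $u_l=t_l$ when $|s_l|>1$, and $u_l=0$ otherwise, shows that $\delta(b,S)\leq2|t|$.
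\end{proof}

We split a frequency as $\theta=(\zeta,\tau)\in\R^d\times\R^k$, and define
\[
S(\zeta)=\nabla^2(\zeta\cdot f)(0),\qquad\cD(\zeta)=\det(I+|S(\zeta)|)^{-1/2},\qquad\ell(\zeta)=\nabla_v\big|\nabla_y(\zeta\cdot\psi)(0,v)\big|\Big|_{v=0}.
\]
The linear map $S$ is the second fundamental form of $\cM$ at $\mu$. The map $\ell$ is homogeneous of degree one and Lipschitz. Put $\delta_\pm(\theta)=\delta(\tau/\eps\pm\rho\ell(\zeta),S(\zeta))$ and
\[
M_\rho(\theta)=\min(1,\rho)^{(d-1)/2}(1+\rho)^{-K}\cD(\zeta)\sum_\pm(1+\delta_\pm(\theta))^{-K}.
\]
When $|\zeta|$ is bounded below, $\|S(\zeta)\|+|\ell(\zeta)|\lesssim|\zeta|$ gives
\begin{equation}\label{eq:tau}
|\tau|\lesssim\eps|\zeta|(\rho+\delta_\pm(\theta)),\qquad\text{and so}\qquad M_\rho(\theta)\lesssim\cD(\zeta)\Big(1+\frac{|\tau|}{\eps|\zeta|}\Big)^{-K}.
\end{equation}
The next lemma is the central estimate.

\begin{lemma}\label{lem:tube}
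For every $K$ there are $\kappa$ and $C$ such that, for $0<\rho\leq\eps^{-1/2}$ and $|\theta|\geq c_0$,
\[
|F_\rho(\theta)|\lesssim\Big(\frac\eps{|\theta|}\Big)^K+\one_{\{|\tau|\leq|\zeta|\}}\Big(\frac\eps{|\zeta|}\Big)^{(d+1)/2}(1+\eps|\zeta|)^CM_\rho(\theta).
\]
\end{lemma}

\begin{proof}
Substituting $w=\Psi_\eps(z)$ gives
\[
F_\rho(\theta)=\int_{|y|\leq\rho}\omega(z)\exp\big\{-i\eps^{-2}\zeta\cdot\psi(\eps y,\eps u)-i\eps^{-1}\tau\cdot u\big\}\dd z,
\]
where all derivatives of $\omega$ are $\lesssim(1+|z|)^{-2\kappa}$. The gradient of the phase has modulus of order $|\theta|/\eps$, and its higher derivatives are $O(|\theta|)$. If $|\tau|>|\zeta|$, the gradient in $u$ alone has modulus of order $|\theta|/\eps$, and integration by parts in $u$ gives the bound $(\eps/|\theta|)^K$. So suppose that $|\tau|\leq|\zeta|$. If $\rho>1$, split $\omega$ by a smooth cut-off in $y/\rho$ into a part supported in $|y|\leq\rho/2$ and a part supported in $|y|\geq\rho/4$. The first contributes $O((\eps/|\theta|)^K)$, by integration by parts in $z$, and we discard it. For every $\rho$ we are left with an amplitude whose derivatives of order $j$ in $(y/\rho,u)$ are $\lesssim(1+\rho+|u|)^{j-2\kappa}$.

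We integrate first over $y$, using the following standard fact. Let $\varphi$ be a smooth function without critical points on the closed unit ball of $\R^d$. Suppose that its restriction to the sphere has exactly two critical points, both non-degenerate, with values $h_+>h_-$. Let $\varphi$ and an amplitude $B$ depend smoothly on parameters, the assumptions holding uniformly. Then, given $j$, we can write
\begin{equation}\label{eq:sp}
\int_{|y'|\leq1}B\,\ee^{-i\Lambda\varphi}\dd y'=\Lambda^{-(d+1)/2}\sum_\pm A_\pm\ee^{-i\Lambda h_\pm},\qquad\Lambda>0,
\end{equation}
where the derivatives of $A_\pm$ of order at most $j$ in the parameters are bounded, uniformly in $\Lambda$, by finitely many derivatives of $B$. For $\Lambda\geq1$ this follows by applying the divergence theorem repeatedly, and then stationary phase with parameters on the sphere \cite[Section 1.1]{sogge}. For $\Lambda<1$ the whole integral can be absorbed in $A_+$.

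Apply (\ref{eq:sp}) with $y=\rho y'$, $\Lambda=\rho|\zeta|/\eps$ and
\[
\varphi(y')=\hat\zeta\cdot\frac{\psi(sy',v)-f(v)}s,\qquad\hat\zeta=\frac\zeta{|\zeta|},\quad s=\eps\rho,\quad v=\eps u.
\]
This phase is smooth in all its variables, and at $s=0$ it is the non-zero linear form $y'\cdot\nabla_y(\hat\zeta\cdot\psi)(0,v)$. Since $s\leq\eps^{1/2}$, the assumptions hold. The critical values $h_\pm(\hat\zeta,s,v)$ have bounded derivatives, and $h_\pm(\hat\zeta,0,v)=\pm|\nabla_y(\hat\zeta\cdot\psi)(0,v)|$. We obtain
\[
\rho^{(d-1)/2}\Big(\frac\eps{|\zeta|}\Big)^{(d+1)/2}\sum_\pm\int_{\R^k}A_\pm(u)\ee^{-i\Phi_\pm(u)}\dd u,
\]
where
\[
\Phi_\pm(u)=\eps^{-1}\tau\cdot u+\eps^{-2}\zeta\cdot f(\eps u)+\eps^{-1}\rho|\zeta|h_\pm(\hat\zeta,\eps\rho,\eps u).
\]
The derivatives of $A_\pm$ up to order $j$ are $\lesssim(1+\rho+|u|)^{C_j-2\kappa}$, with $C_j$ independent of $\kappa$. By Taylor's theorem,
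\[
\Phi_\pm(u)=\big(\tau/\eps\pm\rho\ell(\zeta)\big)\cdot u+\tfrac12u^TS(\zeta)u+E_\pm(u),
\]
where $E_\pm$ is real and its derivatives of positive order are $\lesssim\eps|\zeta|(1+\rho+|u|)^2$. Take $j$ from Lemma \ref{lem:quad}, and then $\kappa$ so large that
\[
\|A_\pm\ee^{-iE_\pm}\|_j\lesssim(1+\eps|\zeta|)^j(1+\rho)^{-K-d}.
\]
Lemma \ref{lem:quad} completes the proof.
\end{proof}

\subsection{Approximation theorems under a curvature condition}

Let $H$ run over the values $2^{j-1}c_0$, $j\geq0$, and put
\[
\cS(H)=\sup_{0<\rho\leq\eps^{-1/2}}\int_{H\leq|\zeta|<2H,\ |\tau|\leq|\zeta|}M_\rho(\theta)\,\nu(\mathrm{d}\theta).
\]
Fix $K\geq m+3$. By Lemmas \ref{lem:smooth} and \ref{lem:tube} there is $C$ such that, for every $K'$ and $\eps^{-1}\leq L\leq\eps^{-2}$,
\begin{equation}\label{eq:master}
R_n\lesssim\frac\eps L+\sum_H\Big(\frac\eps H\Big)^{(d+1)/2}(1+\eps H)^C\Big(1+\frac HL\Big)^{-K'}\cS(H).
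\end{equation}

\begin{theorem}\label{thm:general}
Suppose that, for some $\sigma>0$,
\begin{equation}\label{eq:curv}
\int_{|\zeta|\leq H}\cD(\zeta)\dd\zeta\lesssim H^{d-\sigma},\qquad H\geq1.
\end{equation}
\begin{enumerate}
\item[(i)] If $d\leq3$ and $\sigma>(d-1)/2$, then $\Delta_n(T)=O(n^{-(d+1)/4})$.
\item[(ii)] If $d\geq4$ and $\sigma\geq1$, then $\Delta_n(T)=O(n^{-1})$.
\item[(iii)] If $d\geq4$ and $\sigma>1$, then $R_n=O(n^{-1-\eta})$ for some $\eta>0$.
\end{enumerate}
The same conclusions hold if, in place of (\ref{eq:curv}), for some $K\geq m+3$ and $C'$,
\begin{equation}\label{eq:S}
\cS(H)\lesssim H^{d-\sigma}(1+\eps H)^{C'}.
\end{equation}
\end{theorem}

\begin{proof}
The eigenvalues of $S(\zeta)$ are Lipschitz in $\zeta$, so $\cD$ varies by a bounded factor on each unit cube. Cover $\R^m$ by unit cubes, each of which has $\nu$-measure $O(1)$. By (\ref{eq:tau}),
\[
\cS(H)\lesssim(1+\eps H)^k\int_{|\zeta|\leq2H+\sqrt d}\cD(\zeta)\dd\zeta.
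\]
Hence (\ref{eq:curv}) implies (\ref{eq:S}). Under (\ref{eq:S}), the sum in (\ref{eq:master}) is at most a constant times
\[
\eps^{(d+1)/2}\sum_HH^{(d-1)/2-\sigma}(1+\eps H)^{C''}(1+H/L)^{-K'},
\]
where $C''=C+C'$, and we choose $K'>C''+d$. In case (i), take $L=\eps^{-1}$; the last sum is bounded. In the other cases we may decrease $\sigma$ so that $1\leq\sigma<3/2\leq(d-1)/2$. The sum is then dominated by the terms with $H$ near $L$, and
\[
R_n\lesssim\eps/L+\eps^{1+\sigma}(\eps L)^{C''+d}.
\]
For (ii) take $L=\eps^{-1}$. For (iii) take $L=\eps^{-1-2\eta}$ with $\eta$ small.
\end{proof}

\begin{remark}
Condition (\ref{eq:curv}) involves only the shape of $\cM$. It does not matter whether $X$ is lattice, discrete or continuous. As an example outside Section 3, consider Hardy--Weinberg equilibrium with $r\geq4$ alleles. Here $S(\zeta)$ ranges over all symmetric matrices of order $r-1$. Thus $\cD$ is at most a constant times the power $-1/2$ of the modulus of a principal $3\times3$ minor. This function is locally integrable, as one sees by integrating over the diagonal entries in turn, and so (\ref{eq:curv}) holds with $\sigma=3/2$.
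\end{remark}

\subsection{Refinements for lattice distributions}

Suppose now that the differences of the values of $X$ generate a lattice $\Gamma$ of covolume $|\Gamma|$. Let $\Gamma^*$ consist of those $\theta$ for which $\theta\cdot\gamma\in2\pi\mathbb{Z}$ for all $\gamma\in\Gamma$.

\begin{lemma}\label{lem:lattice}
Let $\Gamma^*_H=\{\theta\in\Gamma^*:H/2\leq|\zeta|\leq4H\}$. Then
\[
\cS(H)\lesssim\eps^{10}(\eps H)^m+\sup_{0<\rho\leq\eps^{-1/2}}\sum_{\theta\in\Gamma_H^*}M_\rho(\theta).
\]
\end{lemma}

\begin{proof}
By periodicity and compactness, $|\chi(\theta)|\leq\exp\{-c\operatorname{dist}(\theta,\Gamma^*)^2\}$. The points at distance more than $\eps^{1/2}$ from $\Gamma^*$ thus contribute $\lesssim\eps^{-m}\ee^{-c/(2\eps)}H^m$. Any other point in the range of integration is $\theta=\theta_0+\eps\xi$ with $\theta_0\in\Gamma_H^*$. In passing from $\theta$ to $\theta_0$, both $\tau/\eps\pm\rho\ell(\zeta)$ and $S(\zeta)$ change by $O(|\xi|)$, and $\cD$ changes by a bounded factor. Hence $1+\delta_\pm(\theta_0)\lesssim(1+|\xi|)(1+\delta_\pm(\theta))$, so that $M_\rho(\theta)\lesssim(1+|\xi|)^KM_\rho(\theta_0)$. Now integrate against $\ee^{-c|\xi|^2/2}\dd\xi$.
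\end{proof}

\begin{theorem}\label{thm:dioph}
Suppose that $d\leq2$, that $\cD(\zeta)\lesssim(1+|\zeta|)^{-1}$, and that for some $c>0$
\begin{equation}\label{eq:dioph}
|\tau|\geq c|\theta|^{-3d/4}\qquad\text{for all }\theta=(\zeta,\tau)\in\Gamma^*\setminus\{0\}.
\end{equation}
Then $\Delta_n(T)=O(n^{-1})$.
\end{theorem}

\begin{proof}
We claim that the number of $\theta\in\Gamma_H^*$ with $|\tau|\leq t$ is $\lesssim H^dt^{4/3}(1+t)^k$. For $t$ bounded below, this holds because $\Gamma^*$ is discrete. For small $t$, apply (\ref{eq:dioph}) to differences. The $\zeta$-components of the points of $\Gamma^*$ with $|\tau|\leq t$ are then separated by at least $c't^{-4/(3d)}$. One of these points is the origin, so either none lies in $\Gamma_H^*$, or $H\gtrsim t^{-4/(3d)}$ and their number is $\lesssim H^dt^{4/3}$.

By (\ref{eq:tau}), Lemma \ref{lem:lattice} and a dyadic decomposition in $|\tau|/(\eps H)$,
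\[
\cS(H)\lesssim H^{d-1}(\eps H)^{4/3}(1+\eps H)^m.
\]
Taking $L=\eps^{-1}$ and $K'$ large in (\ref{eq:master}) gives
\[
R_n\lesssim\eps^2+\eps^2\sum_H(\eps H)^{(d-3)/2+4/3}(1+\eps H)^{-2}.
\]
The exponent is $1/3$ or $5/6$, so the sum is bounded.
\end{proof}

We shall also use the local limit theorem \cite[Theorem 22.1]{br}. For every $K$, uniformly over the translate of $\eps\Gamma$ that carries $W$,
\begin{equation}\label{eq:llt}
\PP(W=w)=\eps^m|\Gamma|\big\{e_\eps(w)+O(\eps^3(1+|w|)^{-K})\big\}.
\end{equation}
Let $h$ be a fixed smooth function whose derivatives have polynomial growth. Then $h(|Y|^2)e_\eps$ is bounded in the Schwartz space, and (\ref{eq:llt}), Poisson summation and (\ref{eq:Q}) give
\begin{equation}\label{eq:h}
\E h(|Y(W)|^2)=\int h\dd G_d+n^{-1}\int h\dd a+O(n^{-3/2}).
\end{equation}

\section{Application to contingency tables}

\subsection{The curvature of a hierarchical model}

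We first place $T_\lambda$ in the setting of Section 2. Let $X$ be the indicator vector of the cell of one individual. It lies in the hyperplane $\sum_cx_c=1$, so $m=|\cC|-1$. Let $V^\perp$ be the space of tables that annihilate $V$ under the usual pairing. For $x$ near $p\in\cM$, the estimate $\hat p(x)$ is the point of $\cM$ with $x-\hat p(x)\in V^\perp$, and it is smooth in $x$ by the implicit function theorem. We have $T_\lambda=ng(N/n)$, where
\begin{equation}\label{eq:g}
g(x)=\sum_c\frac{(x_c-\hat p_c(x))^2}{\hat p_c(x)}+O(|x-\hat p(x)|^3)
\end{equation}
is smooth. The covariance of $X$ is the identity in the inner product $\sum_cz_cz'_c/p_c$. The tangent space of $\cM$ at $p$ is $\{pb:b\in V,\ \sum_cp_cb_c=0\}$, and its orthogonal complement in this inner product is $V^\perp$. The assumptions of Section 2 therefore hold. The coordinate $v$ is a linear function of the margins, and $\hat p$ is constant when $v$ is fixed. The lattice $\Gamma^*$ consists of the tables $2\pi M$ with $M$ integral, taken modulo constants.

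A frequency $(\zeta,0)$ is represented by a table $\theta$ for which the functional $\Theta(b)=\sum_cp_c\theta_cb_c$ vanishes on $V$, and every functional that vanishes on $V$ arises in this way. Differentiating $\theta\cdot p^{(t)}$ twice along the curve $p^{(t)}\propto p\,\ee^{tb}$ in $\cM$, and polarising, we find that
\begin{equation}\label{eq:Sform}
S(\zeta)(pb,pb')=\Theta(bb').
\end{equation}
The right-hand side is a bilinear form on $V$ modulo constants. Up to linear changes of coordinates, the family of forms $S(\zeta)$ is thus the same for all $p$.

We call a model \emph{exceptional} if it is the independence model for a $2\times J$ table, where the column variable may be formed by merging several variables.

\begin{lemma}\label{lem:rank}
In a hierarchical model:
\begin{enumerate}
\item[(a)] $S(\zeta)$ has two eigenvalues of modulus at least $c\|S(\zeta)\|$;
\item[(b)] the linear map $\zeta\mapsto S(\zeta)$ has rank at least $\min(d,2)$;
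\item[(c)] unless the model is exceptional, some $S(\zeta)$ has rank at least three.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a baseline level for each variable. A \emph{monomial} $\one_A$ is the indicator that the variables in the set $A$ take prescribed non-baseline levels. The monomials form a basis of $\R^{\cC}$, and those for which $A$ is a face form a basis of $V$. So $\Theta$ may be chosen freely on the $d$ other monomials.

(a) The space $V$ is spanned by functions with $b^2=b$, and $\Theta(b^2)=0$ for these. A form of rank one cannot vanish on a spanning set. So no $S(\zeta)$ has rank one, and (a) follows by compactness.

(b) The rank is the number of monomials outside $V$ that are products of two monomials in $V$. A minimal non-face has at least two elements, so each of its monomials is such a product. If there is only one monomial of this kind, then there is a single minimal non-face $A$, and its variables are binary. If also $d\geq2$, there is a variable $v\notin A$. For $s\in A$, the monomial $\one_{A\cup\{v\}}=\one_s\one_{(A\setminus\{s\})\cup\{v\}}$ is then a second product.

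(c) Suppose first that there are variables $s,s'$ and a non-empty set $A$, not containing them, such that $A\cup\{s\}$ and $A\cup\{s'\}$ are faces but $A\cup\{s,s'\}$ is not. Let $\Theta$ be one on $\one_s\one_{s'}\one_A$ and zero on all other monomials. On the functions $\one_s,\ \one_s\one_A,\ \one_{s'},\ \one_{s'}\one_A$, the form (\ref{eq:Sform}) has matrix
\[
\begin{pmatrix}0&B\\B&0\end{pmatrix},\qquad B=\begin{pmatrix}0&1\\1&1\end{pmatrix},
\]
which has rank four.

If there is no such triple, all minimal non-faces are pairs. Form a graph whose vertices are the monomials in one variable, two being joined when their variables form a non-face. On these monomials, (\ref{eq:Sform}) is an arbitrary symmetric matrix supported on the edges. Two disjoint edges allow rank four, and a triangle allows rank three. Otherwise all edges share a vertex $\one_s$. The variable $s$ is then binary, because another of its levels would have the same neighbours. The minimal non-faces are the pairs $\{s,s'\}$ with $s'$ in some set $U$. A variable $v\notin U\cup\{s\}$ would give a triple as above, with $A=\{v\}$. So there is none, and the model is exceptional.
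\end{proof}

\begin{lemma}\label{lem:sigma}
Condition (\ref{eq:curv}) holds with $\sigma=1/2$ if $d=1$, with $\sigma=1$ if $d\geq2$, and with $\sigma=13/12$ if $d\geq2$ and the model is not exceptional. If $d\leq2$ or the model is exceptional, then $\cD(\zeta)\lesssim(1+|\zeta|)^{-1}$.
\end{lemma}

\begin{proof}
Let $s_3$ be the third largest modulus of an eigenvalue of $S(\zeta)$, or zero if $k=2$. By Lemma \ref{lem:rank}(a),
\[
\cD(\zeta)\lesssim(1+\|S(\zeta)\|)^{-1}(1+s_3)^{-1/2}.
\]
The map $S$ is injective if $d\leq2$, by (b). It is also injective in a two-way table, because then products of two elements of $V$ span $\R^\cC$. This gives the last statement, and the case $d=1$.

If $d\geq2$, then (b) gives $\|S(\zeta)\|\gtrsim|P\zeta|$ for an orthogonal projection $P$ of rank two. As $|P\zeta|^{-t}$ is locally integrable for $t<2$, we may take $\sigma=1$. In case (c), some $3\times3$ minor of $S(\zeta)$ is a non-zero cubic form $Q(\zeta)$, and $|Q(\zeta)|\lesssim|\zeta|^2s_3$. Therefore
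\[
\cD(\zeta)\lesssim|P\zeta|^{-1}|\zeta|^{1/6}|Q(\zeta)|^{-1/12}.
\]
The function $|Q|^{-1/4}$ is locally integrable: after a rotation $Q$ has a non-zero coefficient of $\zeta_1^3$, and we may factorise it in $\zeta_1$. By H\"older's inequality with exponents $3/2$ and $3$, the displayed bound is locally integrable. It is homogeneous of degree $-13/12$, which proves the lemma.
\end{proof}

\subsection{The power divergence statistics}

\begin{theorem}\label{thm:main}
Consider a hierarchical log-linear model with $d\geq1$ degrees of freedom, and let $\lambda\in\R$.
\begin{enumerate}
\item[(i)] For every $p\in\cM$,
\[
\Delta_n(T_\lambda)\leq C\begin{cases}n^{-1/2},&d=1,\\ n^{-3/4},&d=2,\\ n^{-1},&d\geq3.\end{cases}
\]
\item[(ii)] If $d\geq4$, there is $\eta>0$ such that, for every $p\in\cM$,
\[
\sup_x\big|\PP(T_\lambda\leq x)-G_d(x)-n^{-1}a(x)\big|\leq Cn^{-1-\eta}.
\]
\item[(iii)] For almost every $p\in\cM$ we have $\Delta_n(T_\lambda)=O(n^{-1})$, whatever the value of $d$.
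\end{enumerate}
In (i) and (ii), $C$ can be chosen uniformly for $p$ in a compact subset of $\cM$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item For a $2\times2$ table with marginal probabilities $\alpha$ and $q$, condition (\ref{eq:dioph}) reads $\max(\|j\alpha\|,\|jq\|)\geq cj^{-3/4}$ for $j\geq1$, where $\|\cdot\|$ is the distance to the nearest integer. Yates' correction \cite{yates} reduces $\sqrt{T_1}$ by at least $2n^{-1/2}$, or to zero. For such margins it therefore changes an error $O(n^{-1})$ into an error of order at least $n^{-1/2}$.
\item The constants are not explicit, and $\eta$ is small. Multinomial sampling is essential to the proof. If the row totals of a two-way table are fixed by design, the null hypothesis is flat and our argument does not apply.
\end{enumerate}
\end{remark}

Lemma \ref{lem:sigma} gives only $\sigma=1$ for $2\times J$ tables, which just fails to be enough. The next lemma obtains a further saving from the term $\ell(\zeta)$, which records how the shape of the acceptance region varies with the margins.

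\begin{lemma}\label{lem:2J}
For independence in a $2\times J$ table with $J\geq3$, the bound (\ref{eq:S}) holds with $\sigma=9/8$.
\end{lemma}

\begin{proof}
Here $d=J-1$. We shall show that, for $A\geq1$ and either sign,
\begin{equation}\label{eq:count}
\#\{\theta\in\Gamma_H^*:\delta_\pm(\theta)\leq A\}\lesssim Z^{J+1}\rho^{-1/2}H^{d-1/8},\qquad Z=A(1+\rho)(1+\eps H).
\end{equation}
Since $\cD\lesssim H^{-1}$ and $\min(1,\rho)^{(d-1)/2}\rho^{-1/2}\leq1$, the lemma then follows from Lemma \ref{lem:lattice} on summing over dyadic $A$, with $K>J+1$.

Let the row probabilities be $(\alpha,1-\alpha)$ and the column probabilities be $q_j$. Write $\theta=2\pi M$ and
\[
x_j=M_{1j}-M_{2j},\qquad\bar x=\sum_jq_jx_j,\qquad s^2=\sum_jq_j(x_j-\bar x)^2.
\]
Let $p'\in\cM$ have coordinate $v$ and margins $\alpha',q'$. Then
\[
\theta\cdot p'=2\pi\sum_jq_j'(M_{2j}+\alpha'x_j),
\]
which is a quadratic polynomial in $v$ with gradient $\tau+S(\zeta)v$. By (\ref{eq:g}), the quantity $|\nabla_y(\zeta\cdot\psi)(0,v)|$ is the maximum of $\theta\cdot z$ over $z\in V^\perp$ with $\sum z_c^2/p_c'\leq1$. The elements of $V^\perp$ have rows $t$ and $-t$ with $\sum_jt_j=0$, so this maximum is $2\pi(\alpha'(1-\alpha'))^{1/2}s'$, where $s'$ is $s$ computed with $q'$. In particular, $s\asymp|\zeta|\asymp H$.

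Relabel the columns so that $x_1$ is the largest and $x_2$ the smallest of the $x_j$, and normalise $M_{22}=0$. Then $U=x_1-x_2\asymp H$. By (\ref{eq:tau}), if $\delta_\pm(\theta)\leq A$ then
\begin{equation}\label{eq:slab}
|\bar x|\lesssim Z,\qquad|M_{2j}+\alpha(x_j-x_2)|\lesssim Z\quad\text{for all }j.
\end{equation}
More precisely, there is $u$ with $|u|\leq A$ and $|\tau+S(\zeta)\eps u\pm\eps\rho\ell(\zeta)|\leq\eps A$. Take the component of this vector in the direction that increases $q_j$ and decreases $q_2$. The derivative of $s^2$ in that direction is $(x_j-x_2)(x_j+x_2-2\bar x)$. So, with $\alpha'$ the row probability at $v=\eps u$ and $\gamma=\pm\frac12\eps\rho(\alpha(1-\alpha))^{1/2}$,
\[
M_{2j}+(x_j-x_2)\Big[\alpha'+\gamma\,\frac{x_j+x_2-2\bar x}s\Big]=O(\eps A).
\]
Put $t=x_3-x_2\in[0,U]$. Subtracting $t/U$ times the equation for $j=1$ from that for $j=3$ eliminates $\alpha'$ and $\bar x$, and leaves
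\begin{equation}\label{eq:hit}
\big\|-tM_{21}/U+\gamma\,G(t)\big\|\lesssim\eps A,\qquad G(t)=\frac{t(t-U)}s.
\end{equation}

Fix $U$, $M_{21}$ and the differences $x_j-x_2$ for $j\geq4$. By (\ref{eq:slab}) there are $O(ZH^{J-2})$ choices. Once $t$ is also fixed, (\ref{eq:slab}) leaves $O(Z^{J-1})$ choices for $M$. So it suffices to show that (\ref{eq:hit}) has $O(Z\rho^{-1/2}U^{7/8})$ integer solutions $t\in[0,U]$.

Now $s^2=U^2B(t/U)$, where $B$ is a quadratic polynomial with $B\asymp1$ on $[0,1]$. Hence $G''(t)=U^{-1}(PB^{-5/2})(t/U)$, where $P$ is a polynomial of degree at most four with bounded coefficients. Since $G(0)=G(U)=0$ and $|G(U/2)|\asymp U$, the maximum of $|P|$ on $[0,1]$ is bounded below. The subset of $[0,1]$ where $|P|\leq U^{-1/2}$ is therefore a union of $O(1)$ intervals of total length $O(U^{-1/8})$. It accounts for $O(U^{7/8})$ values of $t$.

The other values lie in $O(1)$ intervals, on each of which $G''$ has constant sign and $U^{-3/2}\lesssim|G''|\lesssim U^{-1}$. If $t$ and $t+r$ are solutions in the same interval, with $1\leq r\leq U$, then
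\[
\big\|-rM_{21}/U+\gamma(G(t+r)-G(t))\big\|\lesssim\eps A.
\]
The function inside the norm is monotone in $t$. Its derivative has modulus $\gtrsim\eps\rho rU^{-3/2}$, and its range has length $\lesssim\eps\rho U$. The number of pairs of solutions in the interval is thus at most a constant times
\[
\sum_{r=1}^U(1+\eps\rho U+\eps A)\Big(1+\frac{AU^{3/2}}{\rho r}\Big)\lesssim Z^2\rho^{-1}U^{7/4}.
\]
Taking square roots proves (\ref{eq:count}).
\end{proof}

\medskip
\noindent\emph{Proof of Theorem \ref{thm:main}.}
Parts (i) and (ii) follow from Theorem \ref{thm:general}. For $d\leq2$, and for models that are not exceptional, we use Lemma \ref{lem:sigma}. For exceptional models with $d\geq3$, we use Lemma \ref{lem:2J}. The standardisation, the chart $\Psi$ and the constants in these lemmas can be chosen locally uniformly in $p$, which gives the uniformity.

For (iii) we may suppose that $d\leq2$. By Lemma \ref{lem:sigma} and Theorem \ref{thm:dioph}, it suffices to check (\ref{eq:dioph}) almost everywhere. Fix a point of $\cM$ and a small cube $O$ about $v=0$ in its chart, and put $\varphi_\theta(v)=\zeta\cdot f(v)+\tau\cdot v$. At the point with coordinate $v$, condition (\ref{eq:dioph}) says that $|\nabla\varphi_\theta(v)|\geq c|\theta|^{-3d/4}$ for some $c>0$ and all non-zero $\theta\in\Gamma^*$.

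Let $t$ be small, and divide $O$ into cubes $O'$ of side $\asymp H^{-1}$. Suppose that $H\leq|\theta|<2H$ and that $|\nabla\varphi_\theta|\leq t$ somewhere in $O'$. Then $|\zeta|\asymp H$, and $\nabla\varphi_\theta=O(1)$ at the centre of $O'$. The latter confines $\theta$ to a bounded neighbourhood of a $d$-dimensional subspace, so there are $O(H^d)$ such $\theta\in\Gamma^*$.

By Lemma \ref{lem:rank}, $S(\zeta)$ has two eigenvalues of modulus $\gtrsim H$. Also $\nabla^2\varphi_\theta(v)=S(\zeta)+O(H|v|)$. If $O$ is small enough, $\nabla\varphi_\theta$ therefore expands distances by a factor $\gtrsim H$ on each plane parallel to the two corresponding eigenvectors. By Fubini's theorem, the part of $O'$ where $|\nabla\varphi_\theta|\leq t$ has measure $\lesssim(t/H)^2H^{2-k}\lesssim t^2|O'|$.

Take $t=cH^{-3d/4}$ and sum over $\theta$, $O'$ and dyadic $H$. The set where the condition fails with constant $c$ has measure $\lesssim c^2\sum_HH^{-d/2}\lesssim c^2$. Now let $c\to0$. \hfill$\square$

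\subsection{Bartlett's correction}

Define $T_0$ for all tables as the likelihood ratio statistic, so that $0\leq T_0\lesssim n$. By (\ref{eq:h}) with $h(x)=x$,
\begin{equation}\label{eq:b}
\E T_0=d\Big(1+\frac{b(p)}n\Big)+O(n^{-3/2}),\qquad b(p)=\frac1d\int x\dd a(x).
\end{equation}
Taylor expansion of $g$ shows that $b$ is a polynomial in the moments of $X$ and the derivatives of $g$ at $p$. It is therefore smooth on $\cM$. For independence in a two-way table, it is the factor of Williams \cite{williams}:
\begin{equation}\label{eq:williams}
b(p)=\frac1{6d}\Big(\sum_i\frac1{\alpha_i}-1\Big)\Big(\sum_j\frac1{q_j}-1\Big).
\end{equation}

\begin{theorem}\label{thm:bartlett}
Let $T^*=T_0/(1+b(\hat p)/n)$. In every hierarchical log-linear model with $d\geq4$ there is $\eta>0$ such that $\Delta_n(T^*)=O(n^{-1-\eta})$ for every $p\in\cM$. If $d\leq3$, then $\Delta_n(T^*)=O(n^{-(d+1)/4})$.
\end{theorem}

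\begin{proof}
We first show that $a(x)=-b\,xG_d'(x)$, by the usual likelihood argument (compare \cite{bnh}). Let $\mathrm{KL}$ denote relative entropy. For $x$ near $p$, Stirling's formula gives
\[
\PP(N=nx)=\eps^m\ee^{-n\mathrm{KL}(x\|p)}\big(A_0(x)+\eps^2A_1(x)+O(\eps^4)\big),
\]
with $A_0$ and $A_1$ smooth. The points of the lattice carrying $W$ become dense, so the expansion of this expression in $\eps$, at fixed $w$, agrees with (\ref{eq:llt}) up to order $\eps^2$.

Since $\log(\hat p/p)\in V$ and $x-\hat p\in V^\perp$, we have $\mathrm{KL}(x\|p)=\mathrm{KL}(x\|\hat p)+\mathrm{KL}(\hat p\|p)$. At $w=\Psi_\eps(z)$, the first term is $\eps^2|y|^2/2$ and the second is a function of $\eps u$ alone. In (\ref{eq:Q}), the variable $y$ therefore enters only through $\ee^{-|y|^2/2}$ and through smooth functions of $\eps z$. So $Q_2$ has degree at most two in $y$, and $a$ is a linear combination of $G_d$ and $G_{d+2}$. As $a(\infty)=0$, it is a multiple of $G_{d+2}(x)-G_d(x)=-2xG_d'(x)/d$. The multiple is determined by (\ref{eq:b}).

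It follows that, uniformly in $x$ and for $t=O(n^{-1})$,
\[
\PP\big(T_0\leq x(1+t)\big)=G_d(x)+\big(t-b(p)/n\big)xG_d'(x)+O(R_n+n^{-2}).
\]
Outside an event of probability $O(n^{-2})$ we have $|b(\hat p)-b(p)|\leq n^{-0.4}$. Taking $t=b(p)/n\pm n^{-1.4}$ gives $\Delta_n(T^*)\lesssim R_n+n^{-1.4}$, and Theorem \ref{thm:main} completes the proof.
\end{proof}

\subsection{Optimality of the rates}

\begin{theorem}\label{thm:lower}
Consider the test of independence in an $I\times J$ table.
\begin{enumerate}
\item[(i)] If $\lambda\in\{0,1\}$, then $\liminf_nn\Delta_n(T_\lambda)>0$ for every $p\in\cM$.
\item[(ii)] Let $I=2$ and $J\in\{2,3,4\}$, so that $d=J-1$. Let $p\in\cM$ be rational and $\lambda\in\R$. Let $G^{(n)}$ be smooth functions on $(0,\infty)$ whose derivatives of each order are locally bounded, uniformly in $n$. Then there is $c>0$ such that
\[
\sup_{x>0}|\PP(T_\lambda\leq x)-G^{(n)}(x)|\geq cn^{-(d+1)/4}
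\]
for all large $n$ for which $np$ is integral. The same lower bound holds for $\Delta_n(T^*)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Thus Pearson's test of independence has an error of exact order $n^{-1}$ in every table other than $2\times2$ and $2\times3$. In those two tables the order is $n^{-1}$ for almost all margins, whereas for rational margins it is $n^{-1/2}$ and $n^{-3/4}$, respectively, along a progression of sample sizes. Williams' correction gives an error $o(n^{-1})$ for all margins if and only if $(I-1)(J-1)\geq4$.
\end{remark}

\medskip
\noindent\emph{Proof of Theorem \ref{thm:lower}.}
(i) Given positive margins, the formula for the hypergeometric variance shows that $T_1$ has conditional mean $dn/(n-1)$. By (\ref{eq:h}), $\int x\dd a=d$ when $\lambda=1$. When $\lambda=0$ we have $\int x\dd a>0$, by (\ref{eq:b}) and (\ref{eq:williams}). In both cases there is a smooth $h$, with compact support in $(0,\infty)$, such that $\int h\dd a\neq0$. Now combine (\ref{eq:h}) with the inequality $|\E h(T_\lambda)-\int h\dd G_d|\leq\Delta_n(T_\lambda)\int|h'|$.

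(ii) The tangent space at $p$ is rational, so there is a non-zero point of $\Gamma^*$ with $\tau=0$. Let $\varpi$ be its length. Let $\beta\geq0$ be a non-zero smooth function supported in $(1,2)$, let $r>0$ be a small constant, and put
\[
h(\rho)=\beta(\rho/r)\,\ee^{i\varpi\rho/\eps}.
\]
Since $np$ is integral, $W$ takes its values in $\eps\Gamma$. By (\ref{eq:llt}) and Poisson summation,
\[
\E h(\sqrt{T_\lambda})=\sum_{\theta\in\Gamma^*}\mathcal I(\theta)+O(\eps^3),\qquad\mathcal I(\theta)=\int h(|y|)\,\tilde e_\eps(z)\,\ee^{-i\theta\cdot\Psi_\eps(z)/\eps}\dd z.
\]
Here $\tilde e_\eps$ is the left-hand side of (\ref{eq:Q}), which is bounded in the Schwartz space and tends to $\phi$. For $|\theta|\geq3\varpi$, integration by parts gives $\mathcal I(\theta)=O((\eps/|\theta|)^K)$ for every $K$.

For each of the finitely many other $\theta$, absorb $\exp\{-i\theta\cdot(\Psi_\eps(z)-z)/\eps\}$ into the amplitude. The amplitude remains bounded in the Schwartz space, and tends to $\phi(z)\ee^{-i\zeta\cdot\psi_2(z)}$, where $\psi_2$ is the quadratic Taylor term of $\psi$. The phase is now $(\varpi|y|-\zeta\cdot y-\tau\cdot u)/\eps$. It has no critical point unless $\tau=0$ and $|\zeta|=\varpi$, so only such $\theta$ contribute. For these, use polar coordinates in $y$ and stationary phase on the sphere at $\hat\zeta=\zeta/\varpi$. The antipodal point is not stationary in the radial variable. We find that
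\[
\mathcal I(\theta)=\Big(\frac{2\pi\eps}\varpi\Big)^{\frac{d-1}2}\ee^{i\pi(d-1)/4}\bigg\{\int_0^\infty\beta(\rho/r)\rho^{\frac{d-1}2}J_\zeta(\rho)\dd\rho+o(1)\bigg\},
\]
where
\[
J_\zeta(\rho)=\int_{\R^k}\phi(\rho\hat\zeta,u)\,\ee^{-i\zeta\cdot\psi_2(\rho\hat\zeta,u)}\dd u.
\]

The row and column directions in the tangent space are orthogonal, and by (\ref{eq:Sform}) the form $S(\zeta)$ vanishes on each of them. Thus $\zeta\cdot\psi_2(0,u)=\frac12u^TS(\zeta)u$ is bilinear in two independent blocks of Gaussian coordinates. Integrating over one block first shows that $J_\zeta(0)>0$. If $r$ is small, all the finitely many integrals in braces therefore have positive real part, and
\[
|\E h(\sqrt{T_\lambda})|\gtrsim\eps^{(d-1)/2}.
\]
On the other hand, $\int h(\sqrt x)\dd G^{(n)}(x)=O(\eps^K)$ for every $K$, and the total variation of $h$ is $O(\eps^{-1})$. Integration by parts gives the lower bound $c\eps^{(d+1)/2}$.

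Finally, as in the proof of Theorem \ref{thm:bartlett}, the distribution function of $T_0$ lies within $\Delta_n(T^*)+O(n^{-1.4})$ of $G^{(n)}(x)=G_d(x/(1+b(p)/n))$. This gives the statement about $T^*$. \hfill$\square$

\medskip
We have not determined the order of the remainder when $d\geq4$. The natural size of each lattice term is $n^{-(d+1)/4}$, and the next smooth term has order $n^{-2}$. Cancellation between different frequencies, of which we have made no use, suggests the following.

\begin{conjecture}
In every hierarchical log-linear model, $\Delta_n(T^*)\leq n^{-\min\{2,(d+1)/4\}+o(1)}$.
\end{conjecture}

\begin{thebibliography}{99}

\bibitem{bnh} Barndorff-Nielsen, O. E. and Hall, P. On the level-error after Bartlett adjustment of the likelihood ratio statistic. \emph{Biometrika} \textbf{75} (1988), pp. 374--378.

\bibitem{bg} Bentkus, V. and G\"otze, F. Uniform rates of convergence in the CLT for quadratic forms in multidimensional spaces. \emph{Probab. Theory Related Fields} \textbf{109} (1997), pp. 367--416.

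\bibitem{bgz} Bentkus, V., G\"otze, F. and van Zwet, W. R. An Edgeworth expansion for symmetric statistics. \emph{Ann. Statist.} \textbf{25} (1997), pp. 851--896.

\bibitem{br} Bhattacharya, R. N. and Ranga Rao, R. \emph{Normal Approximation and Asymptotic Expansions.} Wiley, 1976.

\bibitem{bfh} Bishop, Y. M. M., Fienberg, S. E. and Holland, P. W. \emph{Discrete Multivariate Analysis.} MIT Press, 1975.

\bibitem{cg} Chandra, T. K. and Ghosh, J. K. Valid asymptotic expansions for the likelihood ratio statistic and other perturbed chi-square variables. \emph{Sankhy\=a A} \textbf{41} (1979), pp. 22--47.

\bibitem{cr84} Cressie, N. and Read, T. R. C. Multinomial goodness-of-fit tests. \emph{J. Roy. Statist. Soc. B} \textbf{46} (1984), pp. 440--464.

\bibitem{esseen} Esseen, C.-G. Fourier analysis of distribution functions. \emph{Acta Math.} \textbf{77} (1945), pp. 1--125.

\bibitem{fj} Frydenberg, M. and Jensen, J. L. Is the `improved likelihood ratio statistic' really improved in the discrete case? \emph{Biometrika} \textbf{76} (1989), pp. 655--661.

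\bibitem{gaunt} Gaunt, R. E. Bounds for the chi-square approximation of the power divergence family of statistics. arXiv:2107.00535, 2021.

\bibitem{gpr} Gaunt, R. E., Pickett, A. and Reinert, G. Chi-square approximation by Stein's method with application to Pearson's statistic. \emph{Ann. Appl. Probab.} \textbf{27} (2017), pp. 720--756.

\bibitem{gr16} Gaunt, R. E. and Reinert, G. The rate of convergence of some asymptotically chi-square distributed statistics by Stein's method. arXiv:1603.01889, 2016.

\bibitem{gr23} Gaunt, R. E. and Reinert, G. Bounds for the chi-square approximation of Friedman's statistic by Stein's method. arXiv:2111.00949, 2021.

\bibitem{gu} G\"otze, F. and Ulyanov, V. V. Asymptotic distribution of $\chi^2$-type statistics. Preprint, Universit\"at Bielefeld, 2003.

\bibitem{gz} G\"otze, F. and Zaitsev, A. Yu. Explicit rates of approximation in the CLT for quadratic forms. \emph{Ann. Probab.} \textbf{42} (2014), pp. 354--397.

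\bibitem{hlawka} Hlawka, E. \"Uber Integrale auf konvexen K\"orpern I. \emph{Monatsh. Math.} \textbf{54} (1950), pp. 1--36.

\bibitem{kendall} Kendall, D. G. On the number of lattice points inside a random oval. \emph{Quart. J. Math.} \textbf{19} (1948), pp. 1--26.

\bibitem{lawley} Lawley, D. N. A general method for approximating to the distribution of likelihood ratio criteria. \emph{Biometrika} \textbf{43} (1956), pp. 295--303.

\bibitem{sogge} Sogge, C. D. \emph{Fourier Integrals in Classical Analysis.} Cambridge University Press, 1993.

\bibitem{ts} Taneichi, N. and Sekiya, Y. Improved transformed statistics for the test of independence in $r\times s$ contingency tables. \emph{J. Multivariate Anal.} \textbf{98} (2007), pp. 1630--1657.

\bibitem{uz} Ulyanov, V. V. and Zubov, V. N. Refinement on the convergence of one family of goodness-of-fit statistics to chi-squared distribution. \emph{Hiroshima Math. J.} \textbf{39} (2009), pp. 133--161.

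\bibitem{williams} Williams, D. A. Improved likelihood ratio tests for complete contingency tables. \emph{Biometrika} \textbf{63} (1976), pp. 33--37.

\bibitem{yarnold} Yarnold, J. K. Asymptotic approximations for the probability that a sum of lattice random vectors lies in a convex set. \emph{Ann. Math. Statist.} \textbf{43} (1972), pp. 1566--1580.

\bibitem{yates} Yates, F. Contingency tables involving small numbers and the $\chi^2$ test. \emph{Suppl. J. Roy. Statist. Soc.} \textbf{1} (1934), pp. 217--235.

\end{thebibliography}

\end{document}
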